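\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\mathsf{w}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\title{\textsf{Tropical critical points by deletion and contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila-Mantilla, Eur, and Penaguiao proved Sturmfels's conjecture that an affine matroid $(M,e)$ has $\beta(M)$ tropical critical points. We give a short, elementary proof. If $f$ is the element of largest weight, then forgetting the coordinate $f$ matches the critical points of $M$ with those of $M\setminus f$ and those of $M/f$. The argument applies directly to every weight vector with distinct subset sums, and it leads to a formula for the critical points of each such vector.
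\end{abstract}

\section{\textsf{Introduction}}

At a workshop at Harvard in April 2022, Sturmfels asked in how many ways a generic vector splits into two summands, one constrained by the circuits of a matroid and the other by its cocircuits. The answer he predicted is recorded in \cite[Conjecture 1.1]{AEP}.

\begin{conj}[Sturmfels]\label{conj}
Suppose that the element $e$ of a matroid $M$ on $E$ is not a loop or a coloop, and put $N=(M/e)^\perp$.
\begin{enumerate}
\item \emph{(Combinatorial version)} A generic $\w\in\R^{E-e}$ has exactly $\beta(M)$ decompositions $\w=\x+\y$ such that, after setting $x_e=0$, no circuit of $M$ has a unique $\x$-minimum and no circuit of $N$ has a unique $\y$-minimum.
\item \emph{(Geometric version)} The Bergman fans of $(M,e)$ and $N$ satisfy
\[
\deg\big(\Sigma_{(M,e)}\cdot-\Sigma_N\big)=\beta(M).
\]
\end{enumerate}
\end{conj}

The decompositions in the first version are the \emph{tropical critical points} of $(M,e)$. Our purpose is to give a simpler proof of the following theorem of Ardila-Mantilla, Eur, and Penaguiao.

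\begin{thm}[{\cite[Theorem 1.2]{AEP}}]\label{thm:main}
Both versions of Conjecture \ref{conj} hold.
\end{thm}

The question comes from algebraic statistics, where a theorem of Varchenko \cite{Var} identifies the maximum likelihood degree of a linear model with a beta invariant. Agostini et al.\ \cite[Theorem 7.1]{ABF} deduced the case of matroids realizable over $\R$ by algebro-geometric means. There are two proofs of the general case in \cite{AEP}. One uses the invariance of tropical intersection numbers to assume that $\w$ grows rapidly, and then analyzes paths in trees to match pairs of flags of flats with $\beta$-nbc-bases. The other rests on the theory of tautological classes of matroids \cite{BEST}.

Among later works, Fink, Shaw, and Speyer \cite[Corollary 3.10]{FSS} discuss a similar formula for $\beta(M)$ with a different second fan. The closest in spirit to ours is that of Clarke et al.\ \cite{CDG}. They prove a recursion for the intersection number of any Bergman fan with any inverted Bergman fan of complementary dimension, as a sum of products of such numbers over pairs of subsets of the ground set. They also recast Theorem \ref{thm:main} in their language. Briand, Kayser, and Weigert \cite[Section 2]{BKW} lift a pair of flags through a deletion or a contraction in order to compute $\dim(\Sigma_M+\Sigma_{M^\perp})$.

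We show that the critical points themselves obey the two-term recursion $\beta(M)=\beta(M\setminus f)+\beta(M/f)$, provided that $f$ is \emph{the element of largest weight}. The new ingredient is the one-line inequality \eqref{eq:key} that this choice makes available. The count needs no special choice of $\w$, no intersection theory, and no broken circuits. It uses two elementary lemmas, both known in other forms, which we prove in Section \ref{sec:prelim}.

Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. Section \ref{sec:formula}, which is not needed for that proof, unwinds the recursion into a formula for the critical points of a generic $\w$. Such a description was requested in \cite[Section 7]{ABF}, and was given in \cite{AEP} for rapidly increasing $\w$.

\section{\textsf{Notation and preliminaries}}\label{sec:prelim}

\subsection{\textsf{Matroids and Bergman fans}}

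We follow \cite{Oxley} for basic matroid theory, writing $r$ for rank, $\cl$ for closure, and $M^\perp$ for the dual. Recall that \emph{a circuit and a cocircuit never share exactly one element} \cite[Proposition 2.1.11]{Oxley}.

The \emph{beta invariant} $\beta(M)=(-1)^{r(M)}\sum_{X\subseteq E}(-1)^{|X|}r(X)$ has the following properties \cite{Crapo}. It equals $1$ if $M$ is a single coloop, and $0$ for every other matroid with a loop or a coloop. If $f$ is neither a loop nor a coloop, then
\[
\beta(M)=\beta(M\setminus f)+\beta(M/f).
\]

\begin{defin}
The \emph{Bergman fan} $\Sigma_K$ of a matroid $K$ on $S$ consists of the vectors $\uu\in\R^S$ that have a unique minimum on no circuit of $K$. For $e\in S$, we put $\Sigma_{(K,e)}=\{\x\in\R^{S-e}:(0,\x)\in\Sigma_K\}$, where $(0,\x)$ extends $\x$ by $x_e=0$.
\end{defin}

Thus $\Sigma_K$ is empty if $K$ has a loop. The \emph{level sets} of a vector $\uu$ are the sets $U_s=\{i:u_i\ge s\}$ for $s\in\R$. A set fails to be a flat exactly when it misses just one element of some circuit, so we have the familiar description \cite{AK}
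\[
\uu\in\Sigma_K\iff\text{every level set of $\uu$ is a flat of $K$.}
\]
A vector with $k$ distinct values has a chain of $k+1$ level sets. Hence \emph{a vector in $\Sigma_K$ takes at most $r(K)$ distinct values}.

\subsection{\textsf{Adding one coordinate}}

Suppose that $f\in S$ is not a loop of $K$. The \emph{threshold} of a vector $\uu\in\R^{S-f}$ is
\[
h_K(\uu)=\max_{\text{circuits }C\ni f}\ \ \min_{i\in C-f}u_i,
\]
which is $-\infty$ if $f$ is a coloop and is finite otherwise. In other words, $f\in\cl(U_s)$ if and only if $s\le h_K(\uu)$. We write $(\uu,t)$ for the extension of $\uu$ by $u_f=t$. The next lemma is a set-theoretic form of Shaw's description of $\Sigma_K$ as a tropical modification \cite[Section 2]{Shaw}.

\begin{lm}\label{lm:fiber}
We have $(\uu,t)\in\Sigma_K$ if and only if either
\[
t=h_K(\uu)\ \text{ and }\ \uu\in\Sigma_{K\setminus f},\qquad\text{or}\qquad t>h_K(\uu)\ \text{ and }\ \uu\in\Sigma_{K/f}.
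\]
\end{lm}

\begin{proof}
Let $h=h_K(\uu)$. The level set of $(\uu,t)$ at $s$ is $U_s\cup f$ for $s\le t$, and $U_s$ for $s>t$.

If $t<h$, then the level set $U_h$ is not a flat, because its closure contains $f$.

If $t=h$, then the level set at $s$ is $\cl(U_s)\cap(U_s\cup f)$. This is a flat exactly when $\cl(U_s)\subseteq U_s\cup f$, that is, when $U_s$ is a flat of $K\setminus f$.

Let $t>h$. We have $\uu\in\Sigma_{K/f}$ exactly when every $U_s\cup f$ is a flat of $K$. For $s\le t$ these are the level sets of $(\uu,t)$, so we may assume that they are flats. In particular $F=U_t\cup f$ is a flat, and $f$ is a coloop of $K|F$ since $t>h$. For $s>t$, the subsets $U_s$ and $U_s\cup f$ of $F$ differ by this coloop, so one is a flat if and only if the other is.
\end{proof}

\subsection{\textsf{Generic weights}}

\begin{defin}
A vector $\w\in\R^{E-e}$ is \emph{sum-distinct} if the sums $\sum_{i\in A}w_i$ for $A\subseteq E-e$ are all different.
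\end{defin}

This holds outside finitely many hyperplanes. It forces the entries of $\w$ to be distinct, and it survives the removal of a coordinate.

For $\x,\y\in\R^{E-e}$, let $\Gamma(\x,\y)$ be the bipartite multigraph with a left vertex for each value of $(0,\x)$, a right vertex for each value of $\y$, and an edge joining $x_i$ to $y_i$ for each $i\in E-e$. This is the intersection graph of Ardila and Escobar \cite{AE}. The following observation about its cycles is also used in \cite[Section 2.2]{AEP}.

\begin{lm}\label{lm:forest}
If $\w=\x+\y$ is sum-distinct, then $\Gamma(\x,\y)$ is a forest, and it has at least $|E|$ vertices.
\end{lm}

\begin{proof}
The two perfect matchings of a cycle would have equal $\w$-sums, namely the sum of the values at its vertices. So the graph is a nonempty forest, and it has $|E|-1$ edges.
\end{proof}

\section{\textsf{Proof of the main theorem via deletion and contraction}}\label{sec:proof}

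For the induction we let $e$ be any element of $M$, possibly a loop or a coloop. With $N=(M/e)^\perp=M^\perp\setminus e$, put
\[
\Crit(M,\w)=\{(\x,\y)\in\Sigma_{(M,e)}\times\Sigma_N:\x+\y=\w\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}.1]
We prove by induction on $|E|$ that $|\Crit(M,\w)|=\beta(M)$ for every sum-distinct $\w$.

If $e$ is a loop, both sides are $0$. Assume that it is not, so that $r(M)+r(N)=|E|$. If $E=\{e\}$, both sides are $1$. Otherwise let $f\in E-e$ be the element with $w_f$ largest. If $f$ is a loop or a coloop of $M$, then it is a loop of $M$ or of $N$, and both sides are $0$. So assume that it is neither; then $f$ is not a loop of $N$. Note that replacing $M$ by $M\setminus f$ or $M/f$ replaces $N$ by $N/f$ or $N\setminus f$, respectively.

Let $\w'$ be $\w$ with $w_f$ removed. Fix any decomposition $\w'=\x'+\y'$, and consider its thresholds
\[
a=h_M(0,\x'),\qquad b=h_N(\y').
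\]
We count the pairs $(x_f,y_f)$ with $x_f+y_f=w_f$ that extend $(\x',\y')$ to a point of $\Crit(M,\w)$. By Lemma \ref{lm:fiber}, they satisfy $x_f\ge a$ and $y_f\ge b$.

\medskip
1. \emph{At least one of these inequalities is strict, because $a+b<w_f$.} This is clear if $b=-\infty$. Otherwise, take circuits $C$ of $M$ and $D$ of $N$ through $f$ that attain the maxima defining $a$ and $b$. Since $D$ is a cocircuit of $M$ avoiding $e$, there is an element $g\ne e,f$ in $C\cap D$. Then
\begin{equation}\label{eq:key}
a+b\ \le\ x'_g+y'_g\ =\ w_g\ <\ w_f.
\end{equation}

\smallskip
2. \emph{At most one of them is strict.} Otherwise Lemma \ref{lm:fiber} gives $(0,\x')\in\Sigma_{M/f}$ and $\y'\in\Sigma_{N/f}$. Then $\Gamma(\x',\y')$ has at most $r(M/f)+r(N/f)=|E|-2$ vertices, whereas Lemma \ref{lm:forest} requires at least $|E|-1$.

\medskip
3. This leaves two candidates for $(x_f,y_f)$. By Step 1 they are different, and in each of them one coordinate equals its threshold and the other exceeds it. So Lemma \ref{lm:fiber} says that
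\begin{align*}
(a,\ w_f-a)\text{ gives a point of }\Crit(M,\w)&\iff(\x',\y')\in\Crit(M\setminus f,\w'),\\
(w_f-b,\ b)\text{ gives a point of }\Crit(M,\w)&\iff(\x',\y')\in\Crit(M/f,\w').
\end{align*}
Here $a$ is finite. If $b=-\infty$, both sides of the second equivalence are false: $f$ is then a loop of $M/e$, so $\{e,f\}$ is a circuit of $M$ and $e$ is a loop of $M/f$.

\medskip
Summing over all $(\x',\y')$ and applying the induction hypothesis, we obtain
\[
|\Crit(M,\w)|=|\Crit(M\setminus f,\w')|+|\Crit(M/f,\w')|=\beta(M\setminus f)+\beta(M/f)=\beta(M).\qedhere
\]
\end{proof}

For the geometric version, we recall the definitions. Each complete flag of flats of $K$ gives a maximal cone of $\Sigma_K$, of weight $1$, made up of the vectors whose level sets belong to the flag \cite{AK}. Its span consists of the vectors that are constant on each difference of consecutive flats. For $\Sigma_{(K,e)}$, one intersects these cones and spans with the hyperplane $x_e=0$. By the definition of stable intersection \cite{FS}, \cite[Section 3.6]{MS}, for generic $\w$ we have
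\[
\deg\big(\Sigma_{(M,e)}\cdot-\Sigma_N\big)=\sum_{(\x,\y)\in\Crit(M,\w)}\big[\Z^{E-e}:\Lambda_\x+\Lambda_\y\big],
\]
where $\Lambda_\x$ and $\Lambda_\y$ are the lattices of integer points in the spans of the maximal cones containing $\x$ and $\y$. These indices are known to be $1$ \cite[Lemma 7.4]{ABF}. As remarked in \cite{AEP}, this can be read off from the intersection graph, and we include the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}.2]
We may take $\w$ to be sum-distinct, so the sum has $\beta(M)$ terms. Fix one of them, and let $\vv\in\Z^{E-e}$. Root each component of the forest $\Gamma(\x,\y)$, using the left vertex $0$ as one of the roots. Label the roots $0$. Moving outward, label the other vertices with integers so that the two labels on each edge $i$ add up to $v_i$. The left labels define a vector of $\Lambda_\x$, the right labels define a vector of $\Lambda_\y$, and their sum is $\vv$. So every index is $1$.
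\end{proof}

\begin{smpl}\label{ex:K4}
Let $M$ be the graphic matroid of $K_4$, with triangles $013$, $024$, $125$, $345$, and let $e=0$. The circuits of $N$ are $135$, $245$, $1234$. For $\w=(1,2,4,8,16)$ we have $f=5$. Each of the two minors has one critical point, and these extend to the $\beta(M)=2$ critical points of $M$ as follows.
\[
\begin{array}{c|cc|cc|c}
 &\x'&\y'&a&b&(x_5,y_5)\\ \hline
M\setminus 5&(0,0,3,6)&(1,2,1,2)&3&2&(3,13)\\
M/5&(0,0,3,3)&(1,2,1,5)&3&2&(14,2)
\end{array}
\]
\end{smpl}

\begin{rem}
It would not be enough to assume that $\w$ has distinct entries. For the same matroid and $\w=(1,2,3,4,5)$, the pair $\x=(0,0,2,2,t)$, $\y=(1,2,1,2,5-t)$ is critical for all $2\le t\le3$.
\end{rem}

\section{\textsf{A formula for the critical points via basis activities}}\label{sec:formula}

Let $\w$ be sum-distinct, and label $E=\{0,1,\dots,n\}$ so that $e=0$ and $w_1<\dots<w_n$. For a basis $B$ of $M$ and $i\in E$, let
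\[
P_B(i)=\{j<i: B\,\triangle\,\{i,j\}\text{ is a basis of }M\}.
\]
These are the elements smaller than $i$ in its fundamental circuit if $i\notin B$, and in its fundamental cocircuit if $i\in B$. Following Ziegler \cite{Ziegler}, call $B$ a \emph{$\beta$-nbc-basis} if $0\in B$ and $P_B(i)\neq\emptyset$ for all $i\ge1$. Equivalently, $B$ has internal activity $1$ and external activity $0$.

\begin{thm}\label{thm:formula}
Given a $\beta$-nbc-basis $B$, set $x_0=0$ and define, for $i=1,\dots,n$ in turn,
\begin{align*}
x_i&=\min_{j\in P_B(i)}x_j,& y_i&=w_i-x_i&&\text{if }i\notin B,\\
y_i&=\min_{j\in P_B(i)}y_j,& x_i&=w_i-y_i&&\text{if }i\in B.
\end{align*}
Then $B\mapsto(\x,\y)$ is a bijection from the $\beta$-nbc-bases of $M$ to $\Crit(M,\w)$.
\end{thm}

\begin{proof}
We compute thresholds from fundamental circuits, as in the local description of Bergman fans \cite{Rincon}. Say that a basis $A$ is \emph{adapted} to $\uu$ if $A\cap U_s$ spans $U_s$ for every $s$. In the setting of Lemma \ref{lm:fiber}, with $h=h_K(\uu)$, we have two facts.

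\smallskip
a) Let $A\not\ni f$ be a basis of $K$ that is adapted to $\uu$ in $K\setminus f$, and let $C$ be the circuit in $A\cup f$. Then $f$ lies in $\cl(U_s)=\cl(A\cap U_s)$ exactly when $C-f\subseteq U_s$. Hence $h=\min_{j\in C-f}u_j$, and $A$ is adapted to $(\uu,h)$ in $K$.

\smallskip
b) Let $A$ be a basis of $K/f$ adapted to $\uu$, and let $t>h$. Then $A\cup f$ is adapted to $(\uu,t)$ in $K$. This is immediate at levels $s\le t$. For $s>t$ we have $f\notin\cl(U_s)$, so $K$ and $K/f$ have the same restriction to $U_s$.

\smallskip
We now follow the induction of Section \ref{sec:proof}, where $f=n$, and prove in addition that $B$ is adapted to $(0,\x)$ in $M$ and $E-B$ is adapted to $\y$ in $N$. If $0$ is a loop, or if $n\geq 1$ is a loop or a coloop, there are no $\beta$-nbc-bases and no critical points. The case $n=0$ is trivial.

In the remaining case, $P_B(n)\ne\emptyset$ for every basis $B$. The sets $P_B(i)$ with $i<n$ do not change when we pass to the basis $B$ of $M\setminus n$ (if $n\notin B$) or to the basis $B-n$ of $M/n$ (if $n\in B$). So the $\beta$-nbc-bases of $M$ correspond to those of the two minors. By induction they correspond to the critical points of the two minors, and by Step 3 to $\Crit(M,\w)$. It remains to check the last coordinate and the additional claim.

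If $n\notin B$, Step 3 sets $x_n=a$ and $y_n>b$. Apply a) to $M$ with $A=B$, and b) to $N$ with $A=E-B-n$. If $n\in B$, Step 3 sets $y_n=b$ and $x_n>a$. Apply a) to $N$ with $A=E-B$, and b) to $M$ with $A=B-n$. In both cases the circuit in a) is $P_B(n)\cup n$, which gives the stated formula, and both bases remain adapted.
\end{proof}

\begin{smpl}
The $\beta$-nbc-bases in Example \ref{ex:K4} are $034$ and $035$. For every increasing sum-distinct $\w$, the corresponding critical points $(\x,\w-\x)$ have
\begin{align*}
\x&=\big(0,\ 0,\ w_3-w_1,\ w_4-w_2,\ \min\{w_3-w_1,\,w_4-w_2\}\big),\\
\x&=\big(0,\ 0,\ w_3-w_1,\ w_3-w_1,\ w_5-\min\{w_2,\,w_4-w_3+w_1\}\big).
\end{align*}
\end{smpl}

\end{document}
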